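\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}{\mathbb}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\embdim}{embdim}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Geller's conjecture for complete intersections\\ via $p$-torsion in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
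\maketitle

\begin{abstract}
We show that the first $K$-group of a singular local complete intersection of characteristic $p$ to contain $p$-torsion is $K_{m+1}$, where $m$ is the codimension of the singular locus. In particular, Geller's conjecture and its analogue in every dimension hold for such rings, with no hypothesis on $p$, the residue field or the normalisation. We also prove a higher dimensional form of the conjecture for arbitrary singularities at closed points of varieties over perfect fields of characteristic $p$.
\end{abstract}

\section*{Introduction}
Let $(A,\m)$ be a local complete intersection of characteristic $p$ and dimension $d\ge1$ with an isolated singularity, and let $H=H^d_\m(\dR_A)$ be the local cohomology of its derived de Rham complex. This group has an increasing conjugate filtration $H_j$ and a decreasing Hodge filtration $F^jH$, whose graded pieces embed into the same groups by maps $C$ and $\iota$. Our starting point is the following formula for the $p$-torsion in $K_{d+1}$:
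\[K_{d+1}(A)[p]\;\cong\;\{h\in H_{d+1}\cap F^{d+1}H:\ \iota(h)=C(h)\}.\tag{Tors}\]
The main work of the paper is to show that the right side is never zero.

We first recall why such torsion matters. By a theorem of T.~Geisser and M.~Levine \cite{GL}, the $K$-groups of a field of characteristic $p$ have no $p$-torsion. So, for a reduced ring $A$, any $p$-torsion in $K_n(A)$ dies in $K_n(\Frac A)$ and contradicts the conclusion of Gersten's conjecture. In dimension one, a question raised by S.~Geller \cite{Geller} in 1986 led to the following prediction, known as Geller's conjecture:
\begin{quote}
If $A$ is a reduced Noetherian local ring of dimension one and $K_2(A)\to K_2(\Frac A)$ is injective, then $A$ is regular.
\end{quote}
Geller treated seminormal rings of equal characteristic with perfect residue field. In characteristic zero, A.~Krishna \cite{Krishna} related the conjecture to an Artinian analogue and to Berger's conjecture; counterexamples to both of these have recently appeared \cite{AG,Gao}. In characteristic $p$, M.~Morrow \cite{Morrow} used pro-excision to prove the conjecture when the residue field is perfect and the normalisation is finite.

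Morrow's argument shows that the relative $K_2$ of the completed normalisation is negligible, so that a symbol which is non-zero in $K_2(A/\m^2)$ gives a class in the kernel. This is special to perfect residue fields. For example, if $p$ is odd and $a\in k$ is not a $p^{\rm th}$ power, then the symbol $\{1+t^2,1+at^3\}$ of $k[[t^2,t^3]]$ has infinite order in $K_2(k((t)))$. Yet the residue field is imperfect at every non-closed point of a variety in characteristic $p$. Our main theorem has no condition on the residue field, and holds in all dimensions:

\begin{theorem}\label{main}
Let $A$ be a Noetherian local $\bb F_p$-algebra which is a complete intersection and is not regular. Let $m$ be the least height of a prime $\p$ such that $A_\p$ is not regular. Then $K_{m+1}(A)$ contains an element of order $p$. This degree is optimal: $K_n(A)$ has no $p$-torsion for $n\le m$.
\end{theorem}

The optimality assertion comes from a depth estimate; the substance of the theorem is the existence of torsion. Previously such torsion was visible in explicit calculations, such as those for the node \cite{Hesselholt} and for cusps \cite{HN}. The theorem has the following consequence:

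\begin{theorem}\label{geller}
Let $A$ be a reduced local complete intersection of characteristic $p$ and dimension $d$. Then $A$ is regular if and only if $K_n(A)\to K_n(\Frac A)$ is injective for $2\le n\le d+1$. In particular, Geller's conjecture is true for all complete intersections of characteristic $p$.
\end{theorem}

This may be compared with the work on Vorst's conjecture by Geisser and L.~Hesselholt \cite{GH2} and by M.~Kerz, F.~Strunk and G.~Tamme \cite{KST2}. There regularity is detected by the $K$-theory of polynomial rings over $A$, in a degree which grows with the degree of imperfection of the residue field. In theorem \ref{geller} only $A$ itself is used, and the degree depends only on its dimension.

At closed points of varieties the complete intersection hypothesis can be dropped. The next theorem extends Morrow's, for these rings, to all dimensions:

\begin{theorem}\label{varieties}
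Let $A$ be the local ring at a closed point of a scheme of finite type over a perfect field of characteristic $p$, and let $d=\dim A$. Then $K_n(A)$ contains an element of order $p$ whenever $d<n\le\embdim A$. In particular, if $A$ is reduced, then it is regular if and only if $K_{d+1}(A)\to K_{d+1}(\Frac A)$ is injective.
\end{theorem}

We do not settle Geller's conjecture in characteristic $p$ completely. Our arguments do not reach one-dimensional rings which are not complete intersections and which have imperfect residue field or non-finite normalisation.

We now outline the proofs. Section \ref{sec1} expresses $p$-torsion in terms of differential forms. Left Kan extension of the Geisser--Levine theorem describes $K_{m+2}(A;\bb Z/p)$, and the difficulty is to show that its non-symbolic classes have non-zero Bockstein. For this we use pro-excision, in its general form of pro-cdh descent, to bound the eigenvalues of Frobenius on the $p$-adic $K$-groups of any variety. An integral lift of such a class would have a forbidden eigenvalue.

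Section \ref{sec2} produces a non-zero element on the right of (Tors). Write $\widehat A=k[[y_1,\dots,y_n]]/(f_1,\dots,f_c)$ with $n$ minimal. Since the $f_l$ have no linear terms, the exponential of $\sum z_lf_l$ makes sense modulo $(y_1^p,\dots,y_n^p)$. The use of this exponential is borrowed from Dwork's approach to de Rham cohomology. Its coefficients give a non-zero class in $H_d$ whose Hodge filtration is at least $d+(p-1)n/2$. Both $C$ and $\iota$ then vanish on it, except for plane curves in characteristic two, where one correction term is needed. Section \ref{sec3} deduces the three theorems.

\subsection*{Notation, conventions, etc.}
Rings are commutative $\bb F_p$-algebras, and $\varphi$ is the absolute Frobenius. Differential forms, cotangent complexes $\bb L$ and derived de Rham complexes $\dR$ are taken over $\bb F_p$ unless another base is shown; $\dR$ is not Hodge completed. We write $D^{\ge i}$ for complexes with no cohomology in degrees $<i$, and $K_n(X;\bb Q_p)=\pi_n(K(X)^\wedge_p)[1/p]$.

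A \emph{complete intersection} is a Noetherian local ring whose completion is the quotient of a regular local ring by a regular sequence. We use freely Popescu's theorem \cite{Popescu} that a regular $\bb F_p$-algebra is a filtered colimit of smooth ones. The total quotient ring of a reduced ring $A$ is $\Frac A$.

\section{Torsion in $K$-theory via pro-excision}\label{sec1}
The goal of this section is theorem \ref{torsion_formula}, which computes the first possible $p$-torsion of a complete intersection.

Put $M^j_s(R)=K_j(R)/p^s$. We need the following form of the theorems of Geisser--Levine and Bloch--Kato--Gabber; see \cite[\S8]{GL} and \cite[\S4]{CMM}. If $R$ is a local ring of a smooth scheme over a perfect field, then $K_j(R)$ has no $p$-torsion, $M^j_s(R)$ embeds into $K_j^M(\Frac R)/p^s$, and there is a natural exact sequence
\begin{equation}\label{GLseq}
0\to M^j_1(R)\to Z\Omega^j_R\xrightarrow{\iota-C}\Omega^j_R\to\widetilde\nu^j(R)\to0.
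\end{equation}
Here $\iota$ is the inclusion of the closed forms, $C$ is the Cartier operator, and $\widetilde\nu^j$ is the cokernel of $1-C^{-1}:\Omega^j\to\Omega^j/d\Omega^{j-1}$, which is defined for all rings. It follows that $K_j(R;\bb Z/p^s)=M^j_s(R)$, that $\varphi$ acts on this group as $p^j$, and that it vanishes if $j$ exceeds the dimension of the scheme.

\subsection{Eigenvalues of Frobenius}
Say that a $\bb Q_p[\varphi]$-module \emph{has slopes in $[a,b]$} if it is killed by a product of operators $\varphi-p^r$, with repetitions allowed, where the $r$ are integers in $[a,b]$. If $a>b$ this means that the module is zero. The property passes to submodules, quotients and extensions.

\begin{proposition}\label{slopes}
Let $X$ be a separated scheme of finite type over a perfect field of characteristic $p$, and let $n\ge1$. Then $K_n(X;\bb Q_p)$ has slopes in $[n,\dim X]$.
\end{proposition}
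\begin{proof}
We first check that $K(-;\bb Q_p)$ has Mayer--Vietoris sequences for abstract blow-ups; compare \cite{EM}, where the analogue for syntomic cohomology appears. Let $X'\to X$ be proper and an isomorphism outside a closed subscheme $Z$, with preimage $Z'$. Let $B_r$ be the total fibre of the square formed by the $K$-theories of $X$, $X'$ and the $r^{\rm th}$ thickenings of $Z$, $Z'$. By pro-cdh descent \cite[Thm.~A]{KST1}, for each $i$ there is an $r$ such that $\pi_iB_r\to\pi_iB_1$ is zero. Hence $\pi_iB_1$ embeds into $\pi_i$ of the cofibre of $B_r\to B_1$. That group is killed by a power of $p$, because each relative $K$-group of a nilpotent ideal in an $\bb F_p$-algebra is \cite[Thm.~A]{GH1}, and $K$-theory satisfies Zariski descent. So $(B_1)^\wedge_p[1/p]=0$, and we obtain a $\varphi$-equivariant long exact sequence
\begin{equation}\label{MV}
\cdots\to K_{n+1}(Z';\bb Q_p)\to K_n(X;\bb Q_p)\to K_n(X';\bb Q_p)\oplus K_n(Z;\bb Q_p)\to K_n(Z';\bb Q_p)\to\cdots
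\end{equation}

Suppose next that $X$ is smooth. Taking the limit over $s$ of the Postnikov filtrations of the Zariski sheaves $K/p^s$ gives a finite filtration on $K(X)^\wedge_p$ with graded pieces
\[R\varprojlim\nolimits_sR\Gamma(X,M^r_s)[r]\qquad(0\le r\le\dim X).\]
The $r^{\rm th}$ piece contributes to $\pi_n$ only if $r\ge n$, and $\varphi$ acts on it as $p^r$. This proves the smooth case.

In general we use induction on $\dim X$, for all $n$ at once. By \eqref{MV} we may suppose that $X$ is integral. Choose an alteration $Y\to X$ with $Y$ smooth \cite{deJong}. By \cite{RG} there is a blow-up $X'\to X$ for which the strict transform $g:Y'\to X'$ is finite and flat. The claim for $Y'$ follows from the claim for $Y$, the inductive hypothesis and \eqref{MV}. Now $g_*g^*$ is multiplication by $[g_*\mathcal O_{Y'}]\in K_0(X')$, which is the sum of a positive integer and a nilpotent element. So $g^*$ is injective on $K_n(-;\bb Q_p)$ and the claim holds for $X'$. One more application of \eqref{MV} gives it for $X$.
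\end{proof}

\subsection{Derived logarithmic forms}
The material of this subsection is standard; see \cite{AMMN,Bhatt,EM}. For any ring $A$ put
\[\Lambda^j_A=\big(\textstyle\bigwedge^j\bb L_A\big)[-j].\]
The complex $\dR_A$ has an exhaustive increasing conjugate filtration $\dR_{A,\le j}$ and a decreasing Hodge filtration $F^j\dR_A$, derived from the filtrations $\tau^{\le j}\Omega^\bullet$ and $\Omega^{\ge j}$ of a polynomial algebra. Both have graded pieces $\Lambda^j_A$. Set
\begin{equation}\label{Zdef}
Z^j_A=\fib\big(\dR_{A,\le j}\to\dR_A/F^j\big)=\dR_{A,\le j}\times_{\dR_A}F^j\dR_A.
\end{equation}
Projection to the Hodge and conjugate graded pieces defines maps $\iota,C:Z^j_A\to\Lambda^j_A$. For smooth $A$, and hence for regular $A$, we have $Z^j_A=Z\Omega^j_A[-j]$ and $\Lambda^j_A=\Omega^j_A[-j]$, and these are the maps in \eqref{GLseq}.

The complex $\dR_A$, its filtrations and $Z^j_A$ are $A$-modules through Frobenius. We denote this action by $a*h$, so that
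\begin{equation}\label{semilinear}
C(a*h)=aC(h),\qquad\iota(a*h)=a^p\iota(h).
\end{equation}
These modules commute with localisation, since their graded pieces do.

Let $\Phi$ be a spectrum-valued functor on the category of local rings of smooth $\bb F_p$-schemes, with all ring maps. For a local ring $A$, write $L\Phi(A)=\colim_{R\to A}\Phi(R)$ for its left Kan extension.

\begin{lemma}\label{LKE}
For a local ring $A$ there is a first quadrant homological spectral sequence
\[E^2_{a,j}=\pi_aLM^j_s(A)\Longrightarrow\pi_{a+j}(K_{\ge0}(A)/p^s),\]
natural in $A$ and compatible with reduction in $s$. Frobenius acts on $E^2_{a,j}$ as $p^j$. Moreover, for $a\ge0$,
\[\pi_aLM^j_1(A)\cong H^{j-a}\big(\fib(\iota-C:Z^j_A\to\Lambda^j_A)\big).\]
\end{lemma}
\begin{proof}
If a functor $\Phi$ on all rings is left Kan extended from smooth algebras, then $L\Phi(A)=\Phi(A)$; indeed, by cofinality we may replace each $R\to A$ by its localisation at the preimage of $\m$. This applies to connective $K$-theory by a theorem of Bhatt and Lurie \cite[Ex.~A.0.6]{EHKSY}. The Postnikov filtration of $K/p^s$ now gives the spectral sequence, and the action of $\varphi$ is inherited from $M^j_s$.

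The functors $Z^j$ and $\Lambda^j$ are left Kan extended from polynomial algebras, hence from smooth ones. So is $\widetilde\nu^j$ from smooth ones, by \cite[Prop.~A.0.1]{EHKSY}, as it commutes with filtered colimits and is invariant under Henselian surjections \cite[\S4]{CMM}. Applying $L$ to \eqref{GLseq} therefore gives a fibre sequence
\[LM_1^j(A)\to\fib(\iota-C)[j]\to\widetilde\nu^j(A)[-1],\]
which proves the last claim.
\end{proof}

\subsection{The first torsion group of a complete intersection}

\begin{lemma}\label{depth}
Let $A$ be a complete intersection of dimension $d$, and let $j\ge0$.
\begin{enumerate}
\item The functor $R\Gamma_\m$ takes $\Lambda^j_A$, $\dR_{A,\le j}$, $\dR_A/F^j$ and $Z^j_A$ into $D^{\ge d}$.
\item If $A_\p$ is regular for all primes of height $<m$, then $\Lambda^j_A$ and $Z^j_A$ lie in $D^{\ge\min(j,m)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $\bb L_A$ has flat dimension $\le1$ by \cite[Thm.~1.2]{Avramov}. Hence $\Lambda^j_A$ is represented by a complex of flat modules in degrees $0,\dots,j$. Since $A$ is Cohen--Macaulay, $R\Gamma_\m$ of a flat module is concentrated in degree $d$. This proves (i) for $\Lambda^j_A$. The other cases follow by taking extensions and using \eqref{Zdef}. The same argument applies to every $A_\p$.

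Let $X$ be $\Lambda^j_A$ or $Z^j_A$; both lie in $D^{\ge0}$. Let $H^i(X)$ be its lowest non-zero cohomology module, and let $\p$ be an associated prime of this module. Then $H^i_\p(X_\p)\ne0$, so $i\ge\operatorname{ht}\p$ by (i). If $\operatorname{ht}\p<m$, then $A_\p$ is regular and $i=j$. This proves (ii).
\end{proof}

\begin{theorem}\label{torsion_formula}
Let $m\ge1$, and let $A$ be a complete intersection which is regular at all primes of height $<m$. Then $K_n(A)[p]=0$ for $n\le m$. The spectral sequence of lemma \ref{LKE} and the Bockstein induce an isomorphism
\[K_{m+1}(A)[p]\cong\pi_1LM^{m+1}_1(A)\cong\Ker\big(\iota-C:H^m(Z^{m+1}_A)\to H^m(\Lambda^{m+1}_A)\big).\]
\end{theorem}
\begin{proof}
The second isomorphism follows from lemmas \ref{LKE} and \ref{depth}. These lemmas also give
\begin{equation}\label{vanishing}
\pi_aLM^j_s(A)=0\qquad\text{if }a\ge1\text{ and }j-a<m
\end{equation}
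when $s=1$. The exact sequences $0\to M^j_{s-1}\xrightarrow pM^j_s\to M^j_1\to0$ extend this to all $s$.

In total degree $\le m+1$, the spectral sequence is therefore supported on the column $a=0$. The classes in this column come from the groups $K_j(R)$, so they lift to $K_j(A)$. Thus $K_{n+1}(A)\to K_{n+1}(A;\bb Z/p)$ is onto for $n\le m$, which says that $K_n(A)[p]=0$.

In total degree $m+2$ the only further term is $N_s:=\pi_1LM^{m+1}_s(A)$. No differential leaves it, and by \eqref{vanishing} none enters it. So we have surjections
\[\rho_s:K_{m+2}(A;\bb Z/p^s)\to N_s\]
whose kernels lie in the image of $K_{m+2}(A)$. As $K_{m+1}(A)[p]$ is the cokernel of $K_{m+2}(A)\to K_{m+2}(A;\bb Z/p)$, it remains to prove that $\rho_1$ vanishes on $K_{m+2}(A)$.

The $\rho_s$ induce a $\varphi$-equivariant map $\rho:K_{m+2}(A)\to N:=\varprojlim_sN_s$, and $\varphi$ acts on $N$ as $p^{m+1}$. Since $\pi_2LM_1^{m+1}(A)=0$ by \eqref{vanishing}, the maps $p:N_{s-1}\to N_s$ are injective. Multiplication by $p$ on $N_s$ is the composite $N_s\to N_{s-1}\xrightarrow pN_s$, so $N$ is a torsion-free $\bb Z_p$-module.

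Any $\xi\in K_{m+2}(A)$ comes from a finitely generated $\bb F_p$-subalgebra of $A$. Applying proposition \ref{slopes} to this subalgebra, we find $b\ge0$ and a polynomial $Q(T)=\prod_i(T-p^{r_i})$, with all $r_i\ge m+2$, such that $p^bQ(\varphi)\xi$ vanishes in $K_{m+2}(A;\bb Z/p^s)$ for every $s$. Then $p^bQ(p^{m+1})\rho(\xi)=0$. But $Q(p^{m+1})\neq0$, so $\rho(\xi)=0$.
\end{proof}

\section{Local de Rham cohomology of complete intersections}\label{sec2}
In this section $A$ is a complete intersection of dimension $d\ge1$ and embedding dimension $n>d$. Its singularity need not be isolated. We state the result in section \ref{sub21} and prove it in the two subsequent subsections.

\subsection{The two filtrations}\label{sub21}
Put $H=H^d_\m(\dR_A)$ and $G^j=H^d_\m(\Lambda^j_A)$, and define
\[H_j=H^d_\m(\dR_{A,\le j}),\qquad F^jH=\Ker\big(H\to H^d_\m(\dR_A/F^j)\big),\]
with $H_{-1}=0$ and $F^jH=H$ for $j\le0$. By lemma \ref{depth}(i), the $H_j$ are submodules of $H$ with union $H$, and there are exact sequences
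\[0\to H_{j-1}\to H_j\xrightarrow CG^j,\qquad0\to F^{j+1}H\to F^jH\xrightarrow\iota G^j.\]
The same lemma and \eqref{Zdef} show that
\begin{equation}\label{intersection}
H^d_\m(Z^j_A)=H_j\cap F^jH,
\end{equation}
compatibly with $\iota$ and $C$.

If the singularity is isolated, then $Z^{d+1}_A$ and $\Lambda^{d+1}_A$ are concentrated in degree $d+1$ on the punctured spectrum. So their $H^d$ and $H^d_\m$ agree, and (Tors) follows from \eqref{intersection} and theorem \ref{torsion_formula}.

\begin{proposition}\label{classes}
For each $j\ge0$ there is an element $h_j\in H_j\setminus H_{j-1}$ such that $\m*h_j=0$ and
\[h_j\in F^iH,\qquad\text{where }i=\big\lceil pj+(p-1)(n/2-d)\big\rceil.\]
If $p=n=2$, so that $h_1\in F^2H$, then in addition $\m\,\iota(h_1)=0$ in $G^2$, and $G^2$ embeds into $H^1_\m(A)$ as an $A$-module.
\end{proposition}

The form in which we will use the proposition is the following:

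\begin{corollary}\label{pair}
There are $h,h'\in H^d_\m(Z^{d+1}_A)$ such that
\[h\ne0,\qquad C(h)=0,\qquad\iota(h')=0,\qquad\iota(h)=C(h'),\]
and such that either $h'=0$ or $C(h')\neq0$.
\end{corollary}
\begin{proof}
Take $h=h_d$. It lies in $H_d$ and in $F^iH$ for $i=d+\lceil(p-1)n/2\rceil$. Since $n\ge2$, it belongs to $H_{d+1}\cap F^{d+1}H$, and $C(h)=0$ in $G^{d+1}$. If $\iota(h)=0$ we take $h'=0$. This is the case when $(p-1)n\ge3$, because then $i\ge d+2$.

Otherwise $p=n=2$ and $d=1$. Then $h_2\in H_2\cap F^4H$, so $\iota(h_2)=0$ in $G^2$, while $C(h_2)$ is non-zero and is killed by $\m$. Thus $\iota(h_1)$ and $C(h_2)$ are non-zero elements of the socle of $H^1_\m(A)$. This socle is one-dimensional, as $A$ is Gorenstein. Hence $\iota(h_1)=bC(h_2)$ for a unit $b$, and we take $h'=b*h_2$.
\end{proof}

\subsection{A model by divided powers}
Let $k=A/\m$. Since $\bb L_{\widehat A/A}\otimes^L_Ak=0$, the maps $\Lambda^j_A\to\Lambda^j_{\widehat A}$ become equivalences after $\otimes^L_Ak$, hence after $R\Gamma_\m$. So $H$, its filtrations and the $G^j$ are unchanged by completion. To prove proposition \ref{classes} we may therefore assume that
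\[A=S/J,\qquad S=k[[y_1,\dots,y_n]],\qquad J=(f_1,\dots,f_c)\subseteq\n^2,\]
where $\n$ is the maximal ideal of $S$, $c=n-d\ge1$, and the $f_l$ form a regular sequence.

Make $S$ an algebra over $P=\bb F_p[t_1,\dots,t_c]$ by $t_l\mapsto f_l$. Let $\Gamma$ be the divided power algebra over $\bb F_p$ on the $t_l$. It has a basis $\gamma_\alpha$, $\alpha\in\bb N^c$, with $t_l\gamma_\alpha=(\alpha_l+1)\gamma_{\alpha+e_l}$, where $e_l$ is the $l^{\rm th}$ unit vector. Consider the $P$-submodules
\[\Gamma_j=\big\langle\gamma_\alpha:\textstyle\sum_l\lfloor\alpha_l/p\rfloor\le j\big\rangle,\qquad F^j\Gamma=\big\langle\gamma_\alpha:|\alpha|\ge j\big\rangle.\]
Every subquotient of $\Gamma$ is a union of finite extensions of $P/(t_1,\dots,t_c)$, so is Tor-independent of $S$.

We use the following results of B.~Bhatt \cite[Thm.~3.27, Cor.~3.40, Lem.~3.42]{Bhatt}. The relative complex $\dR_{A/S}$ is the divided power envelope $D=S\otimes_P\Gamma$. Its conjugate and Hodge filtrations are $D_j=S\otimes_P\Gamma_j$ and $F^jD=S\otimes_PF^j\Gamma$. Moreover
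\begin{equation}\label{crys}
\dR_A\simeq(D\otimes_S\Omega^\bullet_S,\nabla),\qquad\nabla(s\otimes\gamma_\alpha)=\gamma_\alpha\,ds+\sum_ls\gamma_{\alpha-e_l}\,df_l,
\end{equation}
and $\dR_A\to\dR_{A/S}$ is the projection to degree zero. Terms with a negative index are always understood to be zero. The equivalence \eqref{crys} is the comparison with crystalline cohomology when $S$ is smooth, and it extends to our $S$ by writing $S$ as a filtered colimit of essentially smooth local rings. (In these the $f_l$ still form a regular sequence, by Serre's height inequality.)

\begin{lemma}\label{strict}
The map $H\to H^d_\n(D)$ is injective and its image is the kernel of $\nabla$. An element of $H$ lies in $H_j$ if and only if its image comes from $H^d_\n(D_j)$, and lies in $F^jH$ if and only if its image vanishes in $H^d_\n(D/F^jD)$. Finally, $G^j\to H^d_\n(F^jD/F^{j+1}D)$ is injective.
\end{lemma}
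\begin{proof}
Let $T^j=F^jD/F^{j+1}D$, the $j^{\rm th}$ divided power of the free $A$-module $J/J^2$. The transitivity triangle for $\bb F_p\to S\to A$ filters $\Lambda^j_A$ with graded pieces $T^{j-a}\otimes_S\Omega^a_S[-a]$, $0\le a\le j$. These are flat $A$-modules placed in degree $a$. So the fibre of $\Lambda^j_A\to T^j$ has local cohomology in degrees $>d$, and $G^j\to H^d_\n(T^j)$ is injective. By induction on $j$, the map $H^d_\m(\dR_A/F^j)\to H^d_\n(D/F^jD)$ is injective too. This proves the claims about the Hodge filtration.

By the relative Cartier isomorphism, $D_j/D_{j-1}=T^j\otimes_{S,\varphi}S$. Since $\varphi$ is faithfully flat on $S$, this module has local cohomology only in degree $d$. In particular the $H^d_\n(D_j)$ form an exhaustive filtration of $H^d_\n(D)$. The map on conjugate graded pieces is
\[G^j\to H^d_\n(T^j)\xrightarrow{x\mapsto x\otimes1}H^d_\n(T^j)\otimes_{S,\varphi}S,\]
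which is injective by faithful flatness. So an element of $H_j\setminus H_{j-1}$ maps into $H^d_\n(D_j)\setminus H^d_\n(D_{j-1})$. This proves that $H\to H^d_\n(D)$ is injective and gives the claim about $H_j$.

The modules $\Omega^a_S$ are flat, so each term of the complex \eqref{crys} has local cohomology only in degree $d$. Hence $H$ is the kernel of $\nabla:H^d_\n(D)\to H^d_\n(D)\otimes_S\Omega^1_S$.
\end{proof}

Let $E=H^n_\n(S)$, with the connection $d:E\to E\otimes_S\Omega^1_S$ given by differentiating \v Cech cocycles. The previous lemma can now be made explicit.

\begin{lemma}\label{model}
$H$ is the group of finite sums $h=\sum_\alpha x_\alpha\otimes\gamma_\alpha\in E\otimes_{\bb F_p}\Gamma$ satisfying
\begin{equation}\label{equations}
f_lx_\alpha=\alpha_lx_{\alpha-e_l}\quad(1\le l\le c),\qquad dx_\alpha+\sum_lx_{\alpha+e_l}\,df_l=0
\end{equation}
for all $\alpha\in\bb N^c$. Moreover $H_j=H\cap(E\otimes\Gamma_j)$ and $F^jH=H\cap(E\otimes F^j\Gamma)$, and $a*h=a^ph$ for $a\in S$.
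\end{lemma}
\begin{proof}
For any subquotient $\Gamma'$ of $\Gamma$, Tor-independence shows that the Koszul complex of the elements $t_l-f_l$ on $S\otimes_{\bb F_p}\Gamma'$ resolves $S\otimes_P\Gamma'$. As $R\Gamma_\n(S)=E[-n]$ and $d=n-c$, we obtain
\[H^d_\n(S\otimes_P\Gamma')=\{h\in E\otimes_{\bb F_p}\Gamma':(t_l-f_l)h=0\text{ for all }l\},\]
naturally in $\Gamma'$. For $\Gamma'=\Gamma$ this is the first set of equations in \eqref{equations}. The formula in \eqref{crys} defines a connection on $S\otimes_{\bb F_p}\Gamma$ which commutes with each $t_l-f_l$. So the same formula computes $\nabla$ on $H^d_\n(D)$, and $\nabla h=0$ is the second set of equations. Now apply lemma \ref{strict}.
\end{proof}

\subsection{The exponential of the equations}
Let $\overline S=S/(y_1^p,\dots,y_n^p)$. The next lemma is the point at which the singularity of $A$ is used, through the inclusion $J\subseteq\n^2$.

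\begin{lemma}\label{exponential}
There are elements $g_\delta\in\overline S$, $\delta\in\bb N^c$, such that $g_0=1$, $g_\delta\in\n^{2|\delta|}\overline S$, and
\[\delta_lg_\delta=f_lg_{\delta-e_l},\qquad dg_\delta=\sum_lg_{\delta-e_l}\,df_l.\]
In particular $g_\delta=0$ if $|\delta|>(p-1)n/2$.
\end{lemma}
\begin{proof}
We work in $\overline S[z_1,\dots,z_c]$, where each element of the ideal generated by $\n$ has zero $p^{\rm th}$ power. If $u=vw$ is a product of two such elements, then
\[u^{p-1}du=v^pw^{p-1}dw+w^pv^{p-1}dv=0.\]
So the truncated exponential $e(u)=\sum_{i<p}u^i/i!$ satisfies $de(u)=e(u)\,du$.

Write $f_l=\sum_iv_{li}w_{li}$ with $v_{li},w_{li}\in\n$, and put
\[g=\prod_{l,i}e(z_lv_{li}w_{li})=\sum_\delta g_\delta z^\delta.\]
Then $dg=g\,d(\sum_lz_lf_l)$. The coefficient of $dz_l$ gives the first identity, and the component along $\Omega^1_{\overline S}$ gives the second. Clearly $g_0=1$ and $g_\delta\in\n^{2|\delta|}\overline S$. The last claim holds because $\n^{(p-1)n+1}\overline S=0$.
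\end{proof}

\begin{proof}[Proof of proposition \ref{classes}]
Let $\varepsilon\in E$ be the \v Cech class of $(y_1\cdots y_n)^{-p}$. Then $d\varepsilon=0$, and the annihilator of $\varepsilon$ is $(y_1^p,\dots,y_n^p)$. So multiplication by $\varepsilon$ embeds $\overline S$ into $E$ compatibly with $d$; note that $\Omega^1_{\overline S}=\overline S\otimes_S\Omega^1_S$. Put $\beta=(pj+p-1,\,p-1,\dots,\,p-1)\in\bb N^c$, and define
\[h_j=\sum_{\alpha\in\bb N^c}x_\alpha\otimes\gamma_\alpha,\qquad x_\alpha=(-1)^{|\alpha|}g_{\beta-\alpha}\,\varepsilon.\]

We verify \eqref{equations} using lemma \ref{exponential}. Since $\beta_l\equiv-1$ mod $p$,
\[f_lx_\alpha=(-1)^{|\alpha|}(\beta_l-\alpha_l+1)g_{\beta-\alpha+e_l}\,\varepsilon=(-1)^{|\alpha|-1}\alpha_lg_{\beta-\alpha+e_l}\,\varepsilon=\alpha_lx_{\alpha-e_l},\]
where the last two expressions are both zero if $\alpha_l=0$. Also
\[dx_\alpha=(-1)^{|\alpha|}\sum_lg_{\beta-\alpha-e_l}\,\varepsilon\,df_l=-\sum_lx_{\alpha+e_l}\,df_l.\]
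So $h_j\in H$ by lemma \ref{model}, and $\m*h_j=0$ because each $y_i^p$ kills $\varepsilon$.

If $x_\alpha\ne0$ then $\alpha\le\beta$, so $h_j\in H_j$. As $x_\beta=\pm\varepsilon\ne0$, we have $h_j\notin H_{j-1}$. If $x_\alpha\neq0$ then also $|\beta-\alpha|\le(p-1)n/2$, that is,
\[|\alpha|\ge pj+(p-1)c-(p-1)n/2=pj+(p-1)(n/2-d).\]
This is the asserted bound on the Hodge filtration.

Finally suppose that $p=n=2$, so $c=d=1$. Then $F^2D/F^3D\cong A$, and lemma \ref{strict} embeds $G^2$ into $H^1_\m(A)\subseteq E$. The image of $\iota(h_1)$ is the coefficient $g_1\varepsilon$ of $\gamma_2$ in $h_1$. It is killed by $\n$, since $g_1\in\n^2\overline S$ and $\n^3\overline S=0$.
\end{proof}

\section{Applications to Geller's conjecture}\label{sec3}
We now prove the theorems of the introduction. The two subsections are independent of one another.

\subsection{Arbitrary residue fields}
For isolated singularities, theorem \ref{main} follows at once from (Tors) and corollary \ref{pair}, by considering $h+h'$. In general the class must be extended from a generic point of the singular locus. The next result does this, and needs no hypothesis on the rest of the ring.

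\begin{theorem}\label{extension}
Let $A$ be a local $\bb F_p$-algebra and $\p$ a prime ideal. Suppose that $A_\p$ is a complete intersection of dimension $m\ge1$ which is not regular but has regular punctured spectrum. Then $K_{m+1}(A)$ contains an element of order $p$ whose image in $K_{m+1}(A_\p)$ is non-zero.
\end{theorem}
\begin{proof}
Apply corollary \ref{pair} to $A_\p$. As the singularity is isolated, the elements $h,h'$ lie in
\[H^m_\p(Z^{m+1}_{A_\p})=H^m(Z^{m+1}_{A_\p})=H^m(Z^{m+1}_A)_\p.\]
By \eqref{semilinear}, all conclusions of that corollary are preserved when $(h,h')$ is replaced by $(s*h,s^p*h')$ with $s\in A\setminus\p$. After one such replacement, $h$ and $h'$ lift to elements $\tilde h,\tilde h'\in H^m(Z_A^{m+1})$. The three elements
\[C(\tilde h),\qquad\iota(\tilde h'),\qquad\iota(\tilde h)-C(\tilde h')\]
of $H^m(\Lambda_A^{m+1})$ then vanish at $\p$. A second replacement multiplies them by $s$, $s^{p^2}$ and $s^p$ respectively, so we may assume that they are zero.

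Now $(\iota-C)(\tilde h+\tilde h')=0$. Also $h+h'\neq0$: either $h'=0$, or $C(h+h')=C(h')\ne0$. By lemma \ref{LKE}, $\tilde h+\tilde h'$ lifts to an element of $E^2_{1,m+1}=\pi_1LM_1^{m+1}(A)$, whose image in $\pi_1LM_1^{m+1}(A_\p)$ is non-zero. No differentials leave the column $a=1$, so this element is represented by a class $x\in K_{m+2}(A;\bb Z/p)$. The Bockstein of $x$ lies in $K_{m+1}(A)[p]$. By naturality of the spectral sequence and theorem \ref{torsion_formula} for $A_\p$, its image in $K_{m+1}(A_\p)$ is non-zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
If $m=0$ then $A$ contains a non-zero element $x$ with $x^2=0$. So $1+x\in K_1(A)$ has order $p$, while $K_0(A)=\bb Z$. If $m\ge1$, choose a prime $\p$ of height $m$ at which $A$ is not regular. Localisations of complete intersections are complete intersections (see \cite{Avramov}), and the punctured spectrum of $A_\p$ is regular by minimality of $m$. So theorem \ref{extension} gives an element of order $p$ in $K_{m+1}(A)$. The optimality assertion is part of theorem \ref{torsion_formula}.
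\end{proof}

\begin{proof}[Proof of theorem \ref{geller}]
If $A$ is regular, then all the maps are injective by Gersten's conjecture in equal characteristic, proved by Quillen and Panin \cite{Panin}. If $A$ is reduced but not regular, then $1\le m\le d$. By theorem \ref{main}, $K_{m+1}(A)$ contains an element of order $p$. It dies in $K_{m+1}(\Frac A)$, which has no $p$-torsion because $\Frac A$ is a finite product of fields.
\end{proof}

\subsection{Closed points of varieties}
For the last theorem only proposition \ref{slopes} is needed. The idea of detecting a singularity by a symbol on generators of the maximal ideal is taken from \cite{GH2} and \cite{Morrow}.

\begin{proof}[Proof of theorem \ref{varieties}]
Let $k$ be the ground field, and $\kappa=A/\m$, a finite separable extension of $k$. Choose $x_1,\dots,x_n\in\m$ which are linearly independent modulo $\m^2$. Let $U$ be an affine neighbourhood of the point, of dimension $d$, on which the $1+x_i$ are units. Put $\xi=\{1+x_1,\dots,1+x_n\}\in K_n(U)$.

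Since $n>d$, proposition \ref{slopes} gives $K_n(U;\bb Q_p)=0$. So for some $b$ the element $p^b\xi$ is divisible by every power of $p$. Write $p^b\xi=p^{b+1}\eta$. Then $\xi-p\eta$ is killed by $p^b$, and it suffices to show that its image in $K_n(A)$ is non-zero.

For this, consider the Dennis trace
\[K_n(A)\to HH_n(A/k)\to HH_n(A/k;\kappa)=\Tor_n^{A'}(\kappa,\kappa),\]
where $A'$ is the localisation of $A\otimes_k\kappa$ at the kernel of its map to $\kappa$. It kills $p\eta$. Being multiplicative, it sends $\xi$, up to sign, to the product of the classes of the $x_i$ in $\Tor_1^{A'}(\kappa,\kappa)\cong\m/\m^2$. This product is non-zero, because for any Noetherian local ring the exterior algebra on $\Tor_1(\kappa,\kappa)$ embeds into $\Tor_*(\kappa,\kappa)$ \cite[Ch.~2]{GuL}.

If $A$ is not regular then $\embdim A\ge d+1$, so the final assertion follows as in the proof of theorem \ref{geller}.
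\end{proof}

\end{document}
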